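\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact limits on glassy behavior in a bichromatic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the ability of an incommensurate lattice of
amplitude $V$ to localize a one-dimensional Bose--Hubbard gas. They hold at
every repulsion and every wavelength ratio. At almost every density, an
insulating ground state must have a compressibility $\kappa\geq1/(\pi^2w)$,
where $w$ is the energy per site gained from the secondary lattice. Equality
holds in the atomic limit. A Bose glass is therefore confined to chemical
potentials of total measure $O(V)$, whereas arbitrarily weak uncorrelated
disorder turns the entire band of hard-core bosons into a glass. We also prove
that superfluidity survives for lattice periods exponentially large in
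$V^{-1/2}$. The disorder enters our basic inequality through a quantity that
is controlled by its autocorrelation function.
\end{abstract}

\maketitle

Disorder can turn a superfluid into a Bose glass, a state that is compressible
and yet insulating~\cite{GS,FWGF}. Cold-atom studies of this state have often
used a second, incommensurate optical lattice in place of a random
potential~\cite{Fallani,DErrico}. Gadway \emph{et al.}~\cite{Gadway} tested
this substitution in one dimension (1D). They found that frozen impurity atoms
roughly halve the lattice depth at which the response to an impulse is lost,
while an incommensurate lattice produces no measurable shift. They ascribed the
difference to the correlations of the two potentials, and noted that the
compressibility would be needed to identify a true glass.

Previous exact work on this contrast has mostly concerned free particles and
their neighborhood. Hard-core bosons map to free fermions, which are localized
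by arbitrarily weak random potentials~\cite{Kunz,SW}, but by a cosine potential
only above the Aubry--Andr\'e threshold~\cite{AA}. For weakly interacting
fermions, under Diophantine conditions, the gaps of a weak cosine potential and
the localization by a strong one are known to persist~\cite{Mastropietro}. At
general repulsion, the evidence comes from perturbative
bosonization~\cite{GS,Vidal} and from numerics~\cite{Roux,Roscilde,Yao}. In
particular, Roux \emph{et al.}~\cite{Roux} found numerically that a finite
secondary lattice is needed to form a glass at all interactions studied.

Here, we show without any expansion that a weak incommensurate lattice leaves
almost no room for a Bose glass, whatever the repulsion. We first derive an
inequality between compressibility, superfluid stiffness, and potential energy
on a finite ring [Eq.~\eqref{master}]. From it we obtain a minimum
compressibility for the glass [Eq.~\eqref{kappa}], a bound on the extent of
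that phase [Eq.~\eqref{measure}], and an unconditional lower bound on the
stiffness [Eq.~\eqref{persist}]. We are not aware of earlier bounds of this
kind at arbitrary interaction. Their one-particle relatives are the
Deift--Simon inequality~\cite{DS}, of which Eq.~\eqref{kappa} is an interacting
Aubry-dual analog, and the study of periodic approximants as functions of the
lattice phase~\cite{Last}.

We consider $N$ bosons on a ring of $L\geq3$ sites, threaded by a flux $\Phi$,
\begin{equation}
H(\Phi,\theta)=-t\sum_x\big(e^{i\Phi/L}a^\dag_{x+1}a_x+\mathrm{h.c.}\big)
+\frac U2\sum_xn_x(n_x-1)+\sum_x\varepsilon_xn_x,\qquad
\varepsilon_x=f\Big(\theta+\frac{2\pi px}{q}\Big),
\end{equation}
with $t,U>0$ and $\hbar=1$. The function $f$ is smooth and $2\pi$-periodic, and
$f=V\cos$ with $V>0$ describes the bichromatic lattice. The integers $p$ and
$q\geq2$ are coprime, the ring holds $n=L/q$ full periods, and $r$ is an
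integer with $pr\equiv1\pmod q$. For an irrational wavelength ratio $\beta$ we
take $L=q$ and let $p/q$ run through the continued-fraction approximants of
$\beta$.

Let $E_N(\Phi,\theta)\leq E^*_N(\Phi,\theta)$ be the two lowest levels, counted
with multiplicity. At $\Phi=0$ the ground state is unique and positive in the
occupation basis. The charge gap, the superfluid stiffness, and the smallest
excitation gap are
\begin{equation}
C_N(\theta)=(E_{N+1}+E_{N-1}-2E_N)\big|_{\Phi=0},\qquad
\Upsilon_N(\theta)=L\,\partial_\Phi^2E_N\big|_{\Phi=0},\qquad
\delta_N=\min_{\Phi,\theta}\,(E_N^*-E_N).
\end{equation}
A bar denotes the average over $\theta$, and $\kappa_N=1/(L\bar C_N)$ is the
usual finite-size compressibility~\cite{Roux}. We characterize the potential by
\begin{equation}
w_N=\max\,\langle\partial_\theta^2H\rangle/L ,
\end{equation}
where the maximum is over $\Phi$, $\theta$, and all ground states. For the
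bichromatic lattice $\partial^2_\theta H=-\sum_x\varepsilon_xn_x$, so $w_N$ is
the potential energy gained per site, and $w_N\leq VN/L$.

Transport is described, as in Ref.~\cite{Gadway}, by the response to an
impulse. Suppose that each atom in a nondegenerate ground state $|0\rangle$
receives a small momentum $k$. The change of the current per site, averaged
over later times $\tau$ with weight $\eta e^{-\eta\tau}$, is $kD(\eta)$, where
\begin{equation}
D(\eta)=L\langle\partial_\Phi^2H\rangle
-2L\sum_{j>0}\frac{\omega_j|A_j|^2}{\omega_j^2+\eta^2}
=L\,\partial_\Phi^2E_N
+2L\sum_{j>0}\frac{\eta^2|A_j|^2}{\omega_j(\omega_j^2+\eta^2)}.
\label{kubo}
\end{equation}
Here $\omega_j$ are the excitation energies and
$A_j=\langle j|\partial_\Phi H|0\rangle$. The first form is the Kubo formula,
and the second follows from second-order perturbation theory~\cite{Kohn}. Let
$D_N(\eta)$ be the supremum of $D(\eta)$ over all $(\Phi,\theta)$ with a
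nondegenerate ground state. Then
\begin{equation}
\Upsilon_N(\theta)\leq D_N(\eta)\leq2tN/L .
\label{order}
\end{equation}

We will use the translation $T$, with $Ta_xT^\dag=a_{x+1}$, together with
$S=T^{-r}$ and $G=\exp(2\pi i\sum_xxn_x/L)$. They satisfy
\begin{equation}
GH(\Phi,\theta)G^\dag=H(\Phi+2\pi,\theta),\qquad
SH(\Phi,\theta)S^\dag=H(\Phi,\theta+P),\qquad
TGT^\dag=e^{-2\pi iN/L}G,
\label{sym}
\end{equation}
with $P=2\pi/q$. Thus the energies return to their values after a very small
displacement of the secondary lattice. A random potential has no such property.

We begin with the excitation spectrum, and show that for $N\geq1$ and all
$\Phi$ and $\theta$,
\begin{equation}
2E_N(0,\theta)\leq E_{N+1}(0,\theta)+E_{N-1}(0,\theta)
\leq E_N(\Phi,\theta)+E_N^*(\Phi,\theta).
\label{twocopy}
\end{equation}
The proof applies the overlap argument of Lieb and Mattis~\cite{LM} to a
fictitious binary mixture. Take two uncoupled copies $a$ and $b$ of the ring,
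with $2N$ atoms in all. With $s_x=n_x^a+n_x^b$ and $M_x=n_x^a-n_x^b$, the
interaction on site $x$ is $(U/4)(s_x^2-2s_x+M_x^2)$. Substitute
$a=(c+id)/\sqrt2$ and $b=(c-id)/\sqrt2$. The one-body terms and $s_x$ keep
their form, while
\begin{equation}
M_x^2=-c_x^{\dag2}d_x^2-d_x^{\dag2}c_x^2+2n^c_xn^d_x+s_x .
\end{equation}
At $\Phi=0$, all off-diagonal matrix elements of the Hamiltonian in the $(c,d)$
occupation basis are therefore nonpositive. Exchange of the two copies acts as
$(-1)^{N_d}$. Tunneling and pair conversion connect all configurations of a
given parity, so each parity sector has a unique, strictly positive ground
state.

The operator $M^2=(N_a-N_b)^2$ commutes with the Hamiltonian and with exchange,
so it has a definite value in each of these two states. To find the value,
restrict $M^2$ to states of the given parity with all $2N$ atoms on one fixed
site. Its off-diagonal elements are nonpositive, so it has a nonnegative lowest
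eigenvector. In the $(a,b)$ basis its eigenvectors are
$|N+k,N-k\rangle\pm|N-k,N+k\rangle$, so the lowest eigenvalue is $0$ for even
parity and $4$ for odd parity. A strictly positive state cannot be orthogonal
to a nonnegative one. Hence the even ground state has $M^2=0$ and energy
$2E_N$, and the odd one has $M^2=4$ and energy $E_{N+1}+E_{N-1}$.

The latter energy also occurs in the even sector, which gives the first
inequality in Eq.~\eqref{twocopy}. A flux only attaches phases to the
off-diagonal elements, and so cannot lower the ground-state energy of the odd
sector. That sector contains the antisymmetrized product of the two lowest
$N$-particle states, which gives the second inequality.

The energy cost of the flux is bounded by the stiffness, through a variational
argument of Leggett's type~\cite{Leggett}. Let $\psi>0$ be the ground state at
$\Phi=0$. Since $H(-\Phi)$ is the complex conjugate of $H(\Phi)$, the ground
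state at small flux is $\psi(1+i\Phi u)+O(\Phi^2)$, with $u$ a real function of
the configuration $X$. The trial state $\psi e^{i\Phi u}$ has energy
\begin{equation*}
E_N(0,\theta)+\sum_{X\neq Y}|H_{YX}|\,\psi_X\psi_Y
\big[1-\cos\Phi(\pm1/L+u_X-u_Y)\big],
\end{equation*}
where the sign is the direction of the hop from $X$ to $Y$. This energy is
exact to order $\Phi^2$. Since $1-\cos y\leq y^2/2$, it follows that
$\Upsilon_N\geq0$ and that
$E_N(\Phi,\theta)-E_N(0,\theta)\leq\Upsilon_N\Phi^2/2L$ for all $\Phi$. By
periodicity,
\begin{equation}
0\leq E_N(\Phi,\theta)-E_N(0,\theta)\leq\pi^2\Upsilon_N(\theta)/2L .
\label{twist}
\end{equation}

Next we show that, for most $N$, the excitation gap nearly closes at some flux
and phase. If $n$ does not divide $N$, it closes at some $\Phi$ for every
$\theta$~\cite{Oshikawa}. Otherwise the ground-state eigenvalue of $T^q$, an
$n$th root of unity, would be independent of $\Phi$, whereas $G$ multiplies it
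by $e^{-2\pi iN/n}$. If $n$ divides $N$, as it always does for $L=q$, define
the gap label $m_N$ as the distance from $rN/n$ to the nearest multiple of $q$.
We claim that for every $\eta>0$,
\begin{equation}
\delta_N^2\Big[m_N^2-\frac{4\pi^2w_ND_N(\eta)}{\eta^2}\Big]
\leq4\pi^2w_ND_N(\eta),
\qquad\text{and hence}\qquad
m_N\delta_N\leq2\pi\sqrt{2tw_NN/L}.
\label{gap}
\end{equation}
The second bound follows from Eq.~\eqref{order} as $\eta\to\infty$. The proof
combines the Diophantine constraint on Chern numbers~\cite{TKNN} with the
sum-rule method by which Onishi and Fu bounded topological gaps~\cite{OF}.

Since $w_N\geq0$ (shown below), we may assume $\delta_N>0$. Choose a smooth
ground state $\psi(\Phi,\theta)$ on the rectangle $R=[0,2\pi]\times[0,P]$. By
Eq.~\eqref{sym}, $\psi(2\pi,\theta)=e^{i\gamma(\theta)}G\psi(0,\theta)$ and
$\psi(\Phi,P)=e^{i\zeta(\Phi)}S\psi(\Phi,0)$ with smooth phases. The Berry
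phase around $R$ is $\gamma(P)-\gamma(0)-\zeta(2\pi)+\zeta(0)$. Comparing the
two expressions for $\psi(2\pi,P)$, and using $SG=e^{2\pi irN/L}GS$, shows that
it equals $2\pi rN/L$ modulo $2\pi$. Its modulus is thus at least $2\pi m_N/q$.

The Berry curvature is at most $2\sum_{j>0}|A_j||B_j|/\omega_j^2$ in modulus,
where $B_j=\langle j|\partial_\theta H|0\rangle$. Write $[\,\cdot\,]_R$ for the
average over $R$, whose area is $4\pi^2/q$. Stokes' theorem and the
Cauchy--Schwarz inequality give
\begin{equation}
m_N^2\leq16\pi^2\Big[\sum_{j>0}\frac{|B_j|^2}{\omega_j}\Big]_R
\Big[\sum_{j>0}\frac{|A_j|^2}{\omega_j^3}\Big]_R .
\label{cs}
\end{equation}
As $E_N$ is smooth and periodic,
$[\partial_\theta^2E_N]_R=[\partial_\Phi^2E_N]_R=0$. Because
$\partial_\theta^2E_N=\langle\partial_\theta^2H\rangle
-2\sum_{j>0}|B_j|^2/\omega_j$,
the first average in Eq.~\eqref{cs} is at most $Lw_N/2$. For
$\omega\geq\delta_N$ we have
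$\omega^{-3}\leq(\eta^{-2}+\delta_N^{-2})\,\eta^2/[\omega(\omega^2+\eta^2)]$,
so by Eq.~\eqref{kubo} the second average is at most
$(\eta^{-2}+\delta_N^{-2})D_N(\eta)/2L$. This proves Eq.~\eqref{gap}.

It remains to control the dependence on the phase. Using a ground state at
$\theta$ as a trial state at $\theta\pm s$ shows that the upper symmetric
second derivative of $E_N$ is at most $Lw_N$. Hence $E_N-Lw_N\theta^2/2$ is
concave at each fixed $\Phi$, and periodicity forces $w_N\geq0$. Concavity and
periodicity give, for $0\leq s\leq P$,
\begin{equation}
E_N(\theta+s)+E_N(\theta-s)\leq2E_N(\theta)+Lw_Ns^2,\qquad
E_N(\theta+s)\geq E_N(\theta)-\tfrac12Lw_N\,s(P-s).
\label{semi}
\end{equation}
Averaging the first relation over $s\leq P/2$ and the second over $s\leq P$,
we obtain
\begin{equation}
-\frac{\pi^2Lw_N}{6q^2}\leq E_N(\Phi,\theta)-\bar E_N(\Phi)
\leq\frac{\pi^2Lw_N}{3q^2}.
\label{osc}
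\end{equation}

These spectral facts combine into our basic inequality. \emph{For $L=q$ and
all $t$, $U$, $f$, and $N\geq1$,}
\begin{equation}
\frac1{\kappa_N}\leq\pi^2\big(\bar\Upsilon_N+\tilde w_N\big)+L\delta_N,\qquad
\tilde w_N=\frac{w_{N-1}+4w_N+w_{N+1}}6,
\label{master}
\end{equation}
\emph{with $\delta_N$ bounded by Eq.~\eqref{gap}.} Indeed, let the smallest gap
occur at $(\Phi_*,\theta_*)$. There Eq.~\eqref{twocopy} reads
\begin{equation*}
E_{N+1}(0,\theta_*)+E_{N-1}(0,\theta_*)\leq2E_N(\Phi_*,\theta_*)+\delta_N .
\end{equation*}
By Eq.~\eqref{osc}, replacing the three energies by their phase averages costs
at most $\pi^2\tilde w_N/L$. By Eq.~\eqref{twist}, setting $\Phi_*$ to zero
then costs at most $\pi^2\bar\Upsilon_N/L$. This is Eq.~\eqref{master}.

For a typical filling $m_N$ is of order $L$, so $L\delta_N$ is at most of order
$\sqrt{w_ND_N(\eta)}$. If the impulse response dies out at long times, both
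this term and $\bar\Upsilon_N$ disappear, leaving
$1/\kappa_N\leq\pi^2\tilde w_N$. We now turn this observation into a statement
about the infinite chain, with $f=V\cos$ and any irrational $\beta$.

We first need the existence of a convex energy density $e(\rho)$ with
\begin{equation}
E_N(\Phi,\theta)=L\,e(N/L)+O(1),
\label{thermo}
\end{equation}
uniformly in $\Phi$, $\theta$, and $N/L$ in compact subsets of $(0,\infty)$. By
Eq.~\eqref{twist} we may set $\Phi=0$. A ground state of $H-\mu N$ in Fock
space, on a ring or on open chains, obeys
$\langle a_x^\dag[H-\mu N,a_x]\rangle\geq0$. At the site of largest mean
occupation $\nu$ this gives $U\nu(\nu-1)\leq(|\mu|+V+2t)\nu$. All mean
occupations are therefore bounded for bounded $\mu$. By the variational
principle, each of the following operations then changes the lowest eigenvalue
$\Omega$ of $H-\mu N$ by $O(1)$: cutting one bond, shifting $\theta$ by at most
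$2\pi/L$, and replacing $p/L$ by $\beta$. The last holds because
$|\beta-p/L|<L^{-2}$.

For open chains with ratio $\beta$, the phase average $\bar\Omega$ is thus
additive in the length up to $O(1)$. By Fekete's lemma it equals
$Lg(\mu)+O(1)$ for some $g$, and the same follows for the ring at every
$\theta$. By Eq.~\eqref{twocopy}, $E_N$ is convex in $N$, so
$E_N=\max_\mu(\Omega+\mu N)$. The vacuum, and a trial state with an integer
filling above $N/L$, confine the maximizing $\mu$ to a bounded interval. This
proves Eq.~\eqref{thermo} with $e(\rho)=\max_\mu[g(\mu)+\mu\rho]$.

The thermodynamic compressibility is $\kappa=1/e''(\rho)$, which exists for
almost every $\rho$ and may be infinite. The potential energy gained per site
is $w(\rho)=-V\partial e/\partial V\leq V\rho$, where we take the right
derivative of the concave function $V\mapsto e$. Let $I_L$ be the set of $N$
with $|N-\rho L|\leq2L^{3/5}$. We call the density $\rho$ \emph{insulating} if
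\begin{equation}
\mathcal D_L\equiv\max_{N\in I_L}D_N\big(tL^{-1/4}\big)=o\big(1/\ln^2L\big).
\label{ins}
\end{equation}
This asks only that the response to an impulse, at densities close to $\rho$,
decay faster than $1/\ln^2\tau$ on the time scale $\tau=L^{1/4}/t$. Any power
law suffices. Our main result is the following. \emph{For all $t,U,V>0$, every
irrational $\beta$, and almost every $\rho$: if $\rho$ is insulating, then}
\begin{equation}
\kappa\geq\frac1{\pi^2w(\rho)}\geq\frac1{\pi^2V\rho}.
\label{kappa}
\end{equation}

To prove this, we first discard resonant densities. As $N$ runs through $L$
consecutive integers, $m_N$ takes each value between $0$ and $L/2$ at most
twice. In a unit interval of densities, those for which $I_L$ contains a label
$m_N\leq L^{1/3}$ therefore have measure $O(L^{1/3-2/5})$. The denominators $L$
grow at least geometrically. By the Borel--Cantelli lemma, for almost every
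$\rho$ all labels in $I_L$ exceed $L^{1/3}$ once $L$ is large. With
$\eta=tL^{-1/4}$ the subtracted term in Eq.~\eqref{gap} is $O(L^{1/2})$, which
is much less than $m_N^2$. Hence
$\delta_N\leq4\pi\sqrt{w_N\mathcal D_L}/m_N$ on $I_L$.

Now put $W=\lfloor L^{3/5}\rfloor$ and
\begin{equation*}
Z_L(\rho)=\frac{L}{W\ln L}\sum_{N\in I_L,\;m_N\neq0}\frac1{m_N}.
\end{equation*}
The sum of $1/m_N$ over a full period is $O(\ln L)$, so the integral of $Z_L$
over a unit interval of densities is bounded. By Fatou's lemma, for almost
every $\rho$ there is a subsequence of rings on which $Z_L$ is bounded. If
$\rho$ is insulating, then along this subsequence
\begin{equation}
\frac LW\sum_{N\in I_L}\delta_N=O\big(\sqrt{\mathcal D_L}\,\ln L\big)\to0 .
\label{small}
\end{equation}

We next use the identity
\begin{equation}
E_{N+k}+E_{N-k}-2E_N=\sum_{|j|<k}(k-|j|)\,C_{N+j},
\label{second}
\end{equation}
whose weights sum to $k^2$. Take $N=\lfloor\rho L\rfloor$ and $k=W$, average
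over $\theta$, and multiply by $L/W^2$. The convex function $e$ has a
second-order Taylor expansion at almost every $\rho$, and $L/W^2\to0$. By
Eq.~\eqref{thermo}, the left side therefore tends to $e''(\rho)$. The right
side is a weighted mean of the $1/\kappa_{N+j}$, with weights at most $1/W$.
By Eqs.~\eqref{order}, \eqref{master}, and \eqref{small}, it is at most
$\pi^2\max_{I_L}w_N+o(1)$.

Finally, a ground state at amplitude $V$ is a trial state at any $V'>V$. With
Eq.~\eqref{thermo} this gives
\begin{equation*}
\limsup_L\,\max_{I_L}w_N\leq V\,\frac{e(\rho;V)-e(\rho;V')}{V'-V},
\end{equation*}
and the right side tends to $w(\rho)$ as $V'\downarrow V$. Thus
$e''(\rho)\leq\pi^2w(\rho)$, which is Eq.~\eqref{kappa}.

The bound is attained in the atomic limit. For $t=0$, $U>2V$, and $\rho<1$, the
atoms singly occupy the lowest sites, so $e=-w=-(V/\pi)\sin\pi\rho$ and
$\pi^2\kappa w=1$. The coefficient of the stiffness in Eq.~\eqref{master} is
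also optimal, since $\pi^2\kappa\Upsilon=1$ for clean hard-core bosons.

Equation~\eqref{kappa} limits the size of the glass phase. Let
$\mathcal G(\rho_0)$ be the set of chemical potentials at which the gas has an
insulating density $\rho\leq\rho_0$ and $0<\kappa<\infty$. (The values of $\mu$
at which $d\rho/d\mu$ is infinite or undefined form a null set.) If a monotone
function has a finite derivative on a set, the image of that set has measure at
most the integral of the derivative over it. Applying this to $\mu=e'(\rho)$,
we find that \emph{for every $t$, $U$, and irrational $\beta$,}
\begin{equation}
|\mathcal G(\rho_0)|\leq\pi^2\int_0^{\rho_0}w(\rho)\,d\rho
\leq\frac{\pi^2}2V\rho_0^2 .
\label{measure}
\end{equation}
At almost every other chemical potential in this range, the gas is either
incompressible or not insulating.

Uncorrelated disorder obeys no such bound. Hard-core bosons with independent
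site energies, uniform in $[-V,V]$, are localized and compressible throughout a
band of width greater than $4t$, however small $V$ is~\cite{Kunz,Wegner}.
Bosonization predicts the same instability at finite $U$ wherever the Luttinger
parameter is below $3/2$~\cite{GS}.

While Eq.~\eqref{measure} restricts the glass, a separate argument is needed
to show that the incompressible plateaus leave room for a superfluid. Let
\begin{equation*}
b=t+U/8-\sqrt{t^2+U^2/64}>0,
\end{equation*}
which tends to $U/8$ for weak and to $t$ for strong repulsion. \emph{For
$f=V\cos$ with $V\leq t$, every $U$, and every $p/q$,}
\begin{equation}
\frac1L\sum_{N=1}^{L-1}\Upsilon_N\geq\frac b{\pi^2}-\sqrt{tV}\,(5+2\ln2q).
\label{persist}
\end{equation}
\emph{This holds for the phase average on the ring $L=q$, and at every fixed
phase for the lower limit as $L=nq\to\infty$.} When
$5+2\ln2q\leq b/(2\pi^2\sqrt{tV})$, Eq.~\eqref{order} then shows that a
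fraction at least $b/(8\pi^2t)$ of these fillings has stiffness at least
$b/4\pi^2$. The allowed lengths grow faster than any power of $1/V$, while the
localization length predicted for weak random disorder grows only as a
power~\cite{GS}.

The proof starts from a lower bound on the range of chemical potentials. At
$V=\Phi=0$, the operator $H+2tN$ is the sum over bonds $(x,y)$ of
\begin{equation*}
h=t(a_x-a_y)^\dag(a_x-a_y)+\tfrac U4\,[n_x(n_x-1)+n_y(n_y-1)]\geq0 .
\end{equation*}
For two atoms on the bond, the lowest eigenvalue of $h$ is that of the matrix
with diagonal entries $2t$ and $2t+U/2$ and off-diagonal entries $-2t$, namely
$2b$. For $\ell\geq2$ atoms, $h$ is at least $1/(\ell-1)$ times the sum of the
two-atom operators over all pairs, so $h\geq\ell b$. Thus $h\geq(\ell-1)b$ for
all $\ell\geq0$. Summing over bonds at $N=L$ and restoring the potential, we
get $E_L/L\geq-2t+b-V$. The uniform one-particle state gives $E_1\leq-2t$. By
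convexity in $N$,
\begin{equation}
\sum_{N=1}^{L-1}C_N(\theta)=(E_L-E_{L-1})-E_1\geq E_L/L-E_1\geq b-V .
\label{range}
\end{equation}

The $q-1$ multiples of $n$ in this range have $w_N\leq V$ and
$\sum1/m_N\leq2\ln2q$. By Eq.~\eqref{gap}, their gaps satisfy
\begin{equation}
\sum\delta_N\leq4\pi\sqrt{2tV}\,\ln2q\leq2\pi^2\sqrt{tV}\,\ln2q .
\label{sumgap}
\end{equation}
For $L=q$, we sum Eq.~\eqref{master} over $N$ and use
$\sum\tilde w_N\leq LV/2$ and $V\leq\sqrt{tV}$. Together with
Eqs.~\eqref{range} and \eqref{sumgap}, this gives Eq.~\eqref{persist}.

Now let $L=nq$. If $n$ does not divide $N$, the gap closes at every $\theta$,
and Eqs.~\eqref{twocopy} and \eqref{twist} give
$C_N(\theta)\leq\pi^2\Upsilon_N(\theta)/L\leq2\pi^2t/L$. If $n$ divides $N$,
they give $C_N(\theta_*)\leq\delta_N+2\pi^2t/L$ at the phase $\theta_*$ of the
smallest gap. For such $N$ and $1\leq k\leq n$, Eq.~\eqref{second} at
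$\theta_*$ is therefore at most $k\delta_N+2\pi^2tk^2/L$. By
Eq.~\eqref{semi}, each energy on its left side varies with $\theta$ by at most
$\pi^2LV/2q^2$. Since all charge gaps are nonnegative, at every $\theta$
\begin{equation*}
C_N(\theta)\leq\delta_N+\frac{2\pi^2tk}L+\frac{2\pi^2LV}{kq^2}
\leq\delta_N+\frac{4\pi^2\sqrt{tV}}q+\frac{2\pi^2t}L,
\end{equation*}
where we chose $k=\lceil n\sqrt{V/t}\,\rceil$. Inserting both cases into
Eq.~\eqref{range} gives Eq.~\eqref{persist} with an additional term $-2t/n$,
which vanishes as $n\to\infty$.

Our bounds also identify the feature of the correlations that protects the
superfluid. Consider arbitrary site energies on a ring of odd length $L$, with
zero mean, variance $\sigma^2$, and autocorrelation
$\chi_j=\sum_x\varepsilon_x\varepsilon_{x+j}/L\sigma^2$. For any $r$ coprime to
$L$, they can be written as $\varepsilon_x=f(2\pi px/L)$, with $f$ a
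trigonometric polynomial of degree less than $L/2$. Equation~\eqref{master}
therefore applies to them. The difference
$\varepsilon_{x+r}-2\varepsilon_x+\varepsilon_{x-r}$ multiplies the $j$th
harmonic of $f$ by $-4\sin^2(\pi j/L)$, whose modulus is at least $16j^2/L^2$.
Parseval's identity and the Cauchy--Schwarz inequality then give
\begin{equation}
w_N\leq\frac{L^2}{16}\,\sigma\,n_{\rm rms}\sqrt{6-8\chi_r+2\chi_{2r}},
\label{auto}
\end{equation}
where $n_{\rm rms}$ is the largest root-mean-square value of the ground-state
profiles $\langle n_x\rangle$. For a bichromatic lattice $\chi_r=\cos(2\pi/L)$
and $\chi_{2r}=\cos(4\pi/L)$, so the right side stays below
$(\pi^2/4)\sigma n_{\rm rms}$ for all $L$. For uncorrelated disorder it grows
as $L^2$, and the constraint is lost. The protection thus comes from the nearly
perfect revivals of the autocorrelation, which Ref.~\cite{Gadway} showed to be
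absent for atomic impurities.

Several limitations should be noted. We treat ground states without a trap, and
neglect any modulation of $t$ and $U$. Equation~\eqref{persist} is useful only
at amplitudes far below those of the experiment, so we do not predict its
critical depths. Because of the factor $\ln2q$, we have not proved that the
infinite chain with irrational $\beta$ is superfluid at small $V$. That would
require a summable bound on the plateau widths. Equations~\eqref{kappa} and
\eqref{measure} do apply to that chain, at any $V$. The statements about random
potentials are quoted from earlier work, and are not used in any proof.

In conclusion, we have shown that a Bose glass in an incommensurate lattice has
a minimum compressibility, fixed by the potential energy alone and attained in
the atomic limit. As a result, the range of chemical potentials occupied by the
glass vanishes with the lattice amplitude, uniformly in the interaction
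strength. This gives an exact counterpart, at all repulsions, to the observed
weakness of quasi-disorder. It also gives a thermodynamic test for transport:
at almost every density, a gas with $\pi^2\kappa w<1$ cannot be insulating in
the sense of Eq.~\eqref{ins}.

\end{document}
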